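\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Gonek's conjecture for Dirichlet $L$-functions]{Gonek's conjecture for Dirichlet $L$-functions:\\ from one half to two thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonek conjectured an asymptotic formula for the sum of $|\zeta'(\rho)|^{-2}$ over the zeros of the zeta-function, and Milinovich and Ng proved, on the Riemann Hypothesis, a lower bound of half the conjectured size. We consider the corresponding sum for Dirichlet $L$-functions, averaged over all moduli up to $Q$. Assuming the Riemann Hypothesis for these $L$-functions, we obtain two thirds of the predicted main term for zeros of bounded height, and more than one half for zeros of height up to any fixed power of $Q$. This answers a question of Pearce-Crump. We deduce, with no hypothesis, that the logarithmic mean square of the M\"obius function in arithmetic progressions is at least two thirds of its expected size, on average over the modulus. The same results hold for the Liouville function.
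\end{abstract}

\maketitle
\tableofcontents

\section{Background and motivation}\label{sec:history}

The explicit formula for $\sum_{n\le x}\mu(n)$ has coefficients $1/(\rho\zeta'(\rho))$, where $\rho=\frac12+i\gamma$ runs over the zeros of $\zeta(s)$. The typical size of this sum is therefore governed by the negative moments
\[
J_{-k}(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2k},
\]
above all by $J_{-1}(T)$; see Ng \cite{Ng}. Gonek \cite{Gonek} and Hejhal \cite{Hejhal} predicted the order of magnitude of these moments in 1989. Gonek later made the precise conjecture
\begin{equation}\label{eq:gonek}
J_{-1}(T)\sim\frac{3}{\pi^3}T,
\end{equation}
and Hughes, Keating, and O'Connell \cite{HKO} arrived at the same constant from random matrix theory.

No upper bound for $J_{-1}(T)$ is known, since any such bound would show that the zeros are simple. (Bui, Florea, and Milinovich \cite{BFM} have conditional upper bounds for sums over subsets of the zeros.) Lower bounds are more accessible. On the Riemann Hypothesis, Gonek \cite{Gonek} proved that $J_{-1}(T)\gg T$, and Heap, Li, and Zhao \cite{HLZ} treated other exponents. In 2012, Milinovich and Ng \cite{MN} proved
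\[
J_{-1}(T)\ge\Big(\frac12-o(1)\Big)\frac{3}{\pi^3}T .
\]
They compare $1/\zeta'(\rho)$ with the mollifier $\sum_{n\le T^\theta}\mu(n)n^{-\rho}$ by means of the Cauchy--Schwarz inequality. This gives the proportion $\theta/(1+\theta)$ of \eqref{eq:gonek}, and the mean values that occur can be evaluated for $\theta<1$.

Pearce-Crump has recently studied the sum of $|\zeta(2\rho)/\zeta'(\rho)|^2$, which is attached to the Liouville function and is the subject of a conjecture of Ng \cite{PC1}. In \cite{PC2} he formulated both conjectures for Dirichlet $L$-functions and proved lower bounds for individual characters. His bounds for the family of characters to a given modulus capture the same proportion of the main term as his individual bounds. He ends by asking whether an average over a family of $L$-functions allows longer mollifiers, and so stronger lower bounds. We show that it does.

\section{Main results}\label{sec:results}

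Throughout, $f$ is either the M\"obius function $\mu$ or the Liouville function $\lambda$. For a Dirichlet character $\chi$ modulo $q$ we write
\[
F(s,\chi)=\sum_{n=1}^\infty\frac{f(n)\chi(n)}{n^s}=\frac{H(s,\chi)}{L(s,\chi)},
\qquad
H(s,\chi)=\begin{cases}1&\text{if }f=\mu,\\ L(2s,\chi^2)&\text{if }f=\lambda.\end{cases}
\]
The object of study is
\[
J(T,\chi)=\sum_{0<\gamma\le T}\bigg|\frac{H(\rho,\chi)}{L'(\rho,\chi)}\bigg|^2,
\]
where $\rho=\frac12+i\gamma$ runs over the zeros of $L(s,\chi)$ on the critical line. We set $J(T,\chi)=\infty$ if one of these zeros is multiple. Let $c_q$ be the mean value of $f(n)^2\mathbf 1_{(n,q)=1}$, so that
\[
c_q=\frac{6}{\pi^2}\prod_{p\mid q}\frac{p}{p+1}\quad\text{if }f=\mu,
\qquad
c_q=\frac{\phi(q)}{q}\quad\text{if }f=\lambda.
\]
The conjectures described above predict that $J(T,\chi)$ is about $c_qT/2\pi$. We are concerned with the following averaged form. A star restricts a sum to primitive characters, and $\phi^*(q)$ is their number.

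\begin{conjecture}\label{con:main}
Fix $A\ge1$. As $Q\to\infty$, uniformly for $1/A\le T\le Q^A$,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}J(T,\chi)\sim\frac{T}{2\pi}\sum_{q\le Q}\phi^*(q)c_q .
\]
\end{conjecture}

Let $\mathrm{RH}(Q)$ be the statement that no Dirichlet $L$-function of modulus at most $Q$ has a zero with real part greater than $\frac12$.

\begin{theorem}\label{thm:main}
Fix $A\ge1$, let $1/A\le T\le Q^A$, and put
\[
\kappa=\frac{\log(Q^2T)}{\log(Q^3T^2)}.
\]
If $\mathrm{RH}(Q)$ holds, then
\begin{equation}\label{eq:mainprim}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}J(T,\chi)\ge(\kappa-o(1))\,\frac{T}{2\pi}\sum_{q\le Q}\phi^*(q)c_q
\end{equation}
and
\begin{equation}\label{eq:mainall}
\sum_{q\le Q}\frac1{\phi(q)}\sum_{\chi\bmod q}J(T,\chi)\ge(\kappa-o(1))\,\frac{T}{2\pi}\sum_{q\le Q}c_q .
\end{equation}
Here $o(1)$ depends only on $A$ and $Q$, and tends to $0$ as $Q\to\infty$.
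\end{theorem}

Only moduli up to $Q$ occur in the hypothesis. For this reason the theorem has an unconditional consequence. Define
\[
\mathcal V(Q)=\limsup_{Y\to\infty}\frac1{\log Y}\int_1^Y\sum_{q\le Q}\ \sum_{\substack{r\bmod q\\(r,q)=1}}\bigg|\sum_{\substack{n\le x\\ n\equiv r\bmod q}}f(n)\bigg|^2\frac{dx}{x^2}.
\]
If the signs of $f$ behave randomly, then $\mathcal V(Q)$ should be close to $\sum_{q\le Q}c_q$.

\begin{theorem}\label{thm:variance}
As $Q\to\infty$, we have
\[
\mathcal V(Q)\ge\Big(\frac23-o(1)\Big)\sum_{q\le Q}c_q .
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the Cauchy--Schwarz argument of Milinovich and Ng, with a mollifier of length almost $Q^2T$. This is much longer than the analytic conductor $QT$. We control the off-diagonal terms by the asymptotic large sieve of Conrey, Iwaniec, and Soundararajan \cite{CIS1,CIS3}, whose main step replaces a modulus dividing $m-n$ by its complementary divisor. That method has been applied under the Generalized Riemann Hypothesis to gaps between zeros \cite{CIS2} and to pair correlation \cite{CLLR}. As in the work of Baluyot and Turnage-Butterbaugh \cite{BTB}, we estimate the resulting character sums by bounds of Lindel\"of strength.

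\medskip
\noindent{\bf Remarks}
\begin{itemize}
\item If $T=Q^{\alpha}$, then $\kappa=(2+\alpha)/(3+2\alpha)$. This equals $2/3$ at $\alpha=0$ and exceeds $1/2$ for every $\alpha\ge0$.
\item We do not prove Conjecture~\ref{con:main}. We have no upper bound, and our lower bound falls short by the factor $\kappa$.
\item Section~\ref{sec:model} describes a random matrix ensemble in which all mean values of the length we use are the expected ones, but the negative moment is only $\kappa$ times the expected one. This suggests that a larger constant requires information about Dirichlet polynomials longer than $Q^2T$.
\item Theorem~\ref{thm:variance} lets $x\to\infty$ with $Q$ fixed. It is thus far from the range $Q\ge\sqrt x$ of estimates of Barban--Davenport--Halberstam type.
\end{itemize}

\medskip
\noindent\emph{Plan of the paper.} Section~\ref{sec:prelim} contains notation and three lemmas. Section~\ref{sec:model} treats the matrix model and is not used later. In Section~\ref{sec:setup} we state the two propositions on which Theorem~\ref{thm:main} rests. The first is proved in Section~\ref{sec:zeros} and the second in Sections~\ref{sec:DL} and~\ref{sec:U}. The theorems are deduced in Sections~\ref{sec:finish} and~\ref{sec:variance}.

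\section{Notation and preliminary lemmas}\label{sec:prelim}

We assume $\mathrm{RH}(Q)$ until the end of Section~\ref{sec:finish}, and we take $Q$ large. We fix $0<\eta<1/10$ and set
\[
N=Q^{2-3\eta}T,\qquad X=Q^{2-2\eta}T .
\]
The letter $\varepsilon$ stands for an arbitrarily small positive number, not always the same. Implied constants may depend on $A$, $\eta$, and $\varepsilon$. The primitive character inducing $\chi$ is $\chi^*$, and its modulus is $q^*$.

We work with the three real sequences
\[
a_n=f(n)\mathbf 1_{n\le N},\qquad a'_n=f(n)\mathbf 1_{n\le X},\qquad b_n=(\Lambda*a)(n)\mathbf 1_{n\le X}.
\]
For a finitely supported sequence $u$ we write $D_u(s,\chi)=\sum_nu_n\chi(n)n^{-s}$. Our mollifier is $M(s,\chi)=D_a(s,\chi)$.

We need Littlewood's conditional bounds (see \cite[\S5.7]{IK} or \cite[\S13.2]{MV}). Let $\psi$ be a character modulo $k$ whose $L$-function has no zero to the right of the critical line. For $s=x+it$ with $x\ge\frac12+\varepsilon$ we have
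\begin{equation}\label{eq:littlewood}
\frac1{L(s,\psi)},\quad L(s,\psi),\quad\frac{L'}{L}(s,\psi)\ \ll\ (k(1+|t|))^\varepsilon .
\end{equation}
For principal $\psi$, the last two bounds require $|s-1|\ge\varepsilon$.

We call a real sequence $u$, supported on $n\le X$, \emph{$R$-regular} if $u_n\ll Q^\varepsilon$ and
\begin{equation}\label{eq:regular}
\sum_n\frac{u_{dn}\psi(n)}{n^{1/2+it}}\ll R\,(Q(1+|t|))^\varepsilon
\end{equation}
for all $d\ge1$, all real $t$, and all characters $\psi$ of conductor at most $Q$ and modulus at most $Q^2$. Here $R\ge1$, and principal characters are included.

\begin{lemma}\label{lem:regular}
The sequences $a$ and $a'$ are $1$-regular, and $b$ is $Q^{\eta/2}$-regular. Moreover, fix $0<\sigma<1/10$, let $\chi$ be non-principal of modulus at most $Q$, and let $s=\frac12+\sigma+it$. With $E=(Q(1+|t|))^\varepsilon$, we have
\begin{gather}
M(s,\chi)\ll E,\qquad M(1-s,\overline\chi)\ll N^\sigma E,\label{eq:Mbound}\\
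F(s,\chi)=D_{a'}(s,\chi)+O(X^{-\sigma}E),\label{eq:Ftrunc}\\
-\frac{L'}{L}(s,\chi)M(s,\chi)=D_b(s,\chi)+O(X^{-\sigma}E).\label{eq:btrunc}
\end{gather}
\end{lemma}

\begin{proof}
We may suppose that $d\le X$. The series $\sum_nf(dn)\psi(n)n^{-s}$ equals $\lambda(d)F(s,\psi)$ if $f=\lambda$. If $f=\mu$, it equals $\mu(d)/L(s,\psi\psi_0)$, where $\psi_0$ is the principal character modulo $d$. Perron's formula and \eqref{eq:littlewood} therefore give
\begin{equation}\label{eq:partial}
\sum_{n\le y}\frac{f(dn)\psi(n)}{n^{1/2+it}}\ll(yQ(1+|t|))^\varepsilon\qquad(y\ge1).
\end{equation}
Hence $a$ and $a'$ are $1$-regular, and \eqref{eq:Mbound} and \eqref{eq:Ftrunc} follow by partial summation.

To treat $b$, we sort the factorizations $dn=km$ by the value of $d_1=(k,d)$. This gives
\begin{equation}\label{eq:bseries}
\sum_n\frac{(\Lambda*a)(dn)\psi(n)}{n^s}
=\sum_{d_1d_2=d}\bigg(\sum_{(k,d_2)=1}\frac{\Lambda(d_1k)\psi(k)}{k^s}\bigg)\bigg(\sum_m\frac{a_{d_2m}\psi(m)}{m^s}\bigg).
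\end{equation}
If $d_1>1$, the $k$-sum is supported on the powers of at most one prime. If $d_1=1$, it is $-(L'/L)(s,\psi\psi_0)$. By \eqref{eq:littlewood} and \eqref{eq:partial}, the right side of \eqref{eq:bseries} is $\ll(Q(1+|t|))^\varepsilon$ for $\re s\ge\frac12+\varepsilon$, except near a possible simple pole at $s=1$ when $\psi$ is principal. For non-principal $\psi$, Perron's formula now gives \eqref{eq:partial} with $\Lambda*a$ in place of $f$. This proves \eqref{eq:regular} for such $\psi$, and also \eqref{eq:btrunc}.

If $\psi$ is principal, the pole adds to the sum over $n\le y$ a term
\[
\ll y^{1/2}\bigg|\sum_{m\le N/d}\frac{f(dm)\psi(m)}{m}\bigg|\ll y^{1/2}(d/N)^{1/2}Q^\varepsilon .
\]
Here we used \eqref{eq:partial} and the fact that the complete series vanishes at $s=1$. For $y=X/d$ this term is $\ll Q^{\eta/2+\varepsilon}$.
\end{proof}

\begin{lemma}\label{lem:congruence}
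Let $u$ be $R$-regular and let $v$ be $1$-regular. For positive integers $j$, $r\le Q$, $w\le Q$ and real $t_1,t_2$, we have
\[
\sum_{\substack{m\equiv n\bmod r\\(mn,w)=1}}\frac{u_{jm}v_{jn}}{m^{1/2+it_1}n^{1/2+it_2}}\ll R\,(Q(1+|t_1|+|t_2|))^\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $g=(m,r)=(n,r)$, which must be coprime to $w$, and write $m=gm'$ and $n=gn'$. Then $m'$ and $n'$ lie in the same reduced class modulo $r/g$. The terms with this value of $g$ add up to
\[
\frac{g^{-1-it_1-it_2}}{\phi(r/g)}\sum_{\psi\bmod r/g}\bigg(\sum_{(m',w)=1}\frac{u_{jgm'}\psi(m')}{m'^{\,1/2+it_1}}\bigg)\bigg(\sum_{(n',w)=1}\frac{v_{jgn'}\overline\psi(n')}{n'^{\,1/2+it_2}}\bigg).
\]
We absorb the coprimality conditions into the characters, apply \eqref{eq:regular} to both factors, and sum over $g\mid r$.
\end{proof}

\begin{lemma}\label{lem:height}
There is a constant $B_0=B_0(A,\eta)>0$ with the following property. For each $\chi$ of modulus at most $Q$, every subinterval of $[0,T]$ of length $\eta T/2$ contains a number $\tau$ such that $|L(x+i\tau,\chi)|\ge Q^{-B_0}$ for $\frac14\le x\le\frac34$.
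\end{lemma}

\begin{proof}
Integration of the partial fraction expansion of $L'/L$ (see \cite[\S12.1]{MV}) gives, uniformly in $x$,
\[
\log|L(x+i\tau,\chi^*)|\ge\sum_{|\gamma-\tau|\le1}\log|\tau-\gamma|-O(\log Q).
\]
Let $\tau$ range over a subinterval of length $\eta/(2A)$. Only $O(\log Q)$ zeros are involved, so the right side has mean at least $-O(\log Q)$. The Euler factors at the primes dividing $q$ change the logarithm by $O(\log Q)$.
\end{proof}

\section{A random matrix model for the constant \texorpdfstring{$\kappa$}{kappa}}\label{sec:model}

The eigenvalues $z_1,\dots,z_n$ of a Haar-random unitary matrix have density $|\Delta_n|^2/n!$ with respect to the uniform measure on the torus, where $\Delta_n=\prod_{i<j}(z_i-z_j)$. We write $\mathbb E$ for the expectation in this ensemble. For $m\ge n$, we write $\mathbb E_m$ for the expectation with the same density when the circle is replaced by the $m$th roots of unity. The case $m=2n$ is Tao's model \cite{Tao} of the Alternative Hypothesis; see also Lagarias and Rodgers \cite{LR}. Let $P(z)=\prod_j(z-z_j)$.

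\begin{prop}\label{prop:model}
If $U$ and $V$ are polynomials in $z_1,\dots,z_n$ of degree at most $m-n$, then $\mathbb E_m[U\overline V]=\mathbb E[U\overline V]$. On the other hand,
\[
\mathbb E\sum_j|P'(z_j)|^{-2}=1,\qquad\mathbb E_m\sum_j|P'(z_j)|^{-2}=\frac{m-n+1}{m}.
\]
\end{prop}

\begin{proof}
The polynomials $U\Delta_n$ and $V\Delta_n$ have degree at most $m-1$ in each variable. The functions $1,z,\dots,z^{m-1}$ are orthonormal both on the circle and on the $m$th roots of unity. This proves the first claim.

For distinct $z_j$ we have $|\Delta_n|^2|P'(z_n)|^{-2}=|\Delta_{n-1}|^2$, and $|\Delta_{n-1}|^2$ has mean $(n-1)!$ in both settings. By symmetry, each expectation in the second claim is thus the probability that a uniformly chosen $z_n$ avoids $n-1$ given distinct points.
\end{proof}

In the usual heuristic dictionary, $n$ corresponds to $\log(QT)$, and the degree of a polynomial corresponds to the logarithm of the length of a Dirichlet polynomial. Length $Q^2T$ then corresponds to $(m-n)/m=\kappa$.

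\section{Setup and outline of the proof of Theorem~\ref{thm:main}}\label{sec:setup}

\subsection{The weights}
We prove \eqref{eq:mainprim} and \eqref{eq:mainall} together. Put $W_0(x)=1$ for the first and $W_0(x)=1/x$ for the second. Fix a smooth function $W$, supported in $[\eta,1]$, with $0\le W\le W_0$ and with $W=W_0$ on $[2\eta,1-\eta]$. For a function $G$ of characters, define in the two cases
\[
\langle G\rangle=\sum_qW\Big(\frac qQ\Big)\sideset{}{^*}\sum_{\chi\bmod q}G(\chi)
\qquad\text{and}\qquad
\langle G\rangle=\sum_qW\Big(\frac qQ\Big)\frac{q}{\phi(q)}\sum_{\chi\bmod q}G(\chi).
\]
Set $\nu(q)=\phi^*(q)$ in the first case and $\nu(q)=q$ in the second.

The weight for the zeros must be analytic, and also small enough near $0$ and $T$ to offset Lemma~\ref{lem:height}. Put
\[
B=B_0+A+5,\qquad\delta=\frac{\eta T}{\sqrt{B\log Q}},\qquad\sigma=\frac{\eta^3}{4BA^2},
\]
and define the entire function
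\[
h(t)=\frac1{\sqrt\pi\,\delta}\int_{2\eta T}^{(1-2\eta)T}e^{-(t-y)^2/\delta^2}\,dy .
\]
For real $t$ we have $0<h(t)\le1$. Outside $(\eta T,(1-\eta)T)$ we have $h(t)\le Q^{-B}$, and the integral of $h(t)(1+|t|)^\varepsilon$ over that region is $\ll TQ^{-B+\varepsilon}$. Also
\begin{equation}\label{eq:hstrip}
|h(t+iy)|\le e^{y^2/\delta^2}h(t)\le Q^{\eta\sigma/4}h(t)\qquad(|y|\le\sigma).
\end{equation}
The transform $\widehat h(\xi)=\int h(t)e^{-it\xi}\,dt$ satisfies
\begin{equation}\label{eq:hhat}
\widehat h(0)=(1-4\eta)T,\qquad|\widehat h(\xi)|\le Te^{-\delta^2\xi^2/4}.
\end{equation}

\subsection{The sums over zeros}
Call a character of modulus at most $Q$ \emph{good} if its conductor is at least $Q^{1/2}$. We may assume that all zeros with $0<\gamma\le T$ of the $L$-functions in our sum are simple, since otherwise the sum is infinite.

For each good $\chi$, choose $\tau_1\in[\eta T/2,\eta T]$ and $\tau_2\in[(1-\eta)T,T]$ as in Lemma~\ref{lem:height}. Define
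\begin{align*}
S_1(\chi)&=\sum_{\tau_1<\gamma<\tau_2}h(\gamma)\frac{H(\rho,\chi)}{L'(\rho,\chi)}\overline{M(\rho,\chi)},\\
S_2(\chi)&=\sum_{\gamma}h(\gamma)|M(\rho,\chi)|^2,
\end{align*}
where the second sum is over all zeros on the critical line, with multiplicity. Let $\langle\cdot\rangle'$ denote the average restricted to good characters. Since $0<h\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\langle S_1\rangle'|^2\le\langle J(T,\cdot)\rangle\,\langle S_2\rangle'.
\end{equation}

For real sequences $u$ and $v$ supported on $n\le X$, put
\begin{align*}
I_\chi(u,v)&=\frac1{2\pi}\int_{-\infty}^\infty h(t)D_u(\tfrac12+it,\chi)\overline{D_v(\tfrac12+it,\chi)}\,dt\\
&=\frac1{2\pi}\sum_{m,n}\frac{u_mv_n\chi(m)\overline\chi(n)}{\sqrt{mn}}\,\widehat h\Big(\log\frac mn\Big).
\end{align*}

\begin{prop}\label{prop:zeros}
For every good $\chi$,
\begin{align*}
S_1(\chi)&=I_\chi(a',a)+O(TQ^{-\eta\sigma/2}),\\
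S_2(\chi)&\le\big(\log(QT)+O(\sqrt{\log Q})\big)I_\chi(a,a)-2\re I_\chi(b,a)+O(TQ^{-\eta\sigma/2}).
\end{align*}
\end{prop}

\subsection{The average over characters}
Although our sequences are longer than the conductor, only the diagonal survives the average.

\begin{prop}\label{prop:ALS}
If $u$ is $R$-regular and $v$ is $1$-regular, then
\[
\langle I_\chi(u,v)\rangle=\frac{\widehat h(0)}{2\pi}\sum_qW\Big(\frac qQ\Big)\nu(q)\sum_{(n,q)=1}\frac{u_nv_n}{n}+O(RTQ^{2-\eta+\varepsilon}).
\]
\end{prop}

The proof starts from the formula, valid for $(mn,q)=1$,
\[
\sideset{}{^*}\sum_{\chi\bmod q}\chi(m)\overline\chi(n)=\sum_{\substack{cd=q\\ d\mid m-n}}\mu(c)\phi(d).
\]
Inserting $\phi(d)=\sum_{ek=d}\mu(e)k$, we find for the first average that
\begin{equation}\label{eq:expand}
\langle I_\chi(u,v)\rangle=\frac1{2\pi}\sum_{c,e,k}\mu(c)\mu(e)\,kW\Big(\frac{cek}Q\Big)\sum_{\substack{m\equiv n\bmod ek\\(mn,cek)=1}}\frac{u_mv_n}{\sqrt{mn}}\,\widehat h\Big(\log\frac mn\Big).
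\end{equation}
For the second average, \eqref{eq:expand} holds with the sum restricted to $c=e=1$. That restriction is understood below.

Put $C=Q^\eta$. As in \cite{CIS3,BTB}, we split \eqref{eq:expand} as
\[
\langle I_\chi(u,v)\rangle=\mathcal D+\mathcal L+\mathcal U .
\]
Here $\mathcal L$ consists of the terms with $ce>C$. Of the others, $\mathcal D$ consists of those with $m=n$ and $\mathcal U$ of those with $m\ne n$.

Lemma~\ref{lem:congruence} applied to every term would give $RTQ^{2+\varepsilon}$, which is just too large. In $\mathcal L$ the variable $k$ is small, and the lemma suffices. In $\mathcal U$ the factor $\widehat h$ confines $|m-n|$ to about $X/T=Q^{2-2\eta}$. The complementary divisor $|m-n|/ek$ is then smaller than $Q$ by a power, and we apply the lemma to that modulus instead.

\section{The sums \texorpdfstring{$S_1(\chi)$ and $S_2(\chi)$}{S1 and S2}}\label{sec:zeros}

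In this section we prove Proposition~\ref{prop:zeros}. Write $h_*(s)=h((s-\frac12)/i)$, and note that $\overline{M(s,\chi)}=M(1-s,\overline\chi)$ on the critical line.

\subsection{The sum \texorpdfstring{$S_1(\chi)$}{S1}}
By the residue theorem,
\[
S_1(\chi)=\frac1{2\pi i}\oint F(s,\chi)M(1-s,\overline\chi)h_*(s)\,ds,
\]
taken around the rectangle with vertices $\frac12\pm\sigma+i\tau_1$ and $\frac12\pm\sigma+i\tau_2$. The only possible pole of $H(s,\chi)$ is $s=\frac12$, which lies at distance $\gg1$ outside the rectangle. On the contour we have $H(s,\chi)\ll Q^\varepsilon$ by \eqref{eq:littlewood}.

On the horizontal sides we use Lemma~\ref{lem:height}, the bound \eqref{eq:hstrip}, and the trivial estimate $|M(1-s,\overline\chi)|\le N\le Q^{A+2}$. These sides contribute $O(Q^{-2})$.

On the left side, the functional equation and Stirling's formula give
\[
|L(s,\chi^*)|\asymp(q^*(1+|t|))^\sigma|L(1-s,\overline{\chi^*})| .
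\]
Since $q^*\ge Q^{1/2}$, it follows from \eqref{eq:littlewood} that $F(s,\chi)\ll Q^{-\sigma/2+\varepsilon}$. On this side $M(1-s,\overline\chi)\ll Q^\varepsilon$ by the first bound in \eqref{eq:Mbound}. By \eqref{eq:hstrip}, the left side therefore contributes $\ll TQ^{-\sigma/2+\eta\sigma/4+\varepsilon}\ll TQ^{-\eta\sigma/2}$.

On the right side we replace $F$ by $D_{a'}$. By \eqref{eq:Mbound}, \eqref{eq:Ftrunc}, and \eqref{eq:hstrip}, the error is
\begin{equation}\label{eq:truncerror}
\ll T(N/X)^\sigma Q^{\eta\sigma/4+\varepsilon}\ll TQ^{-\eta\sigma/2}.
\end{equation}
The decay of $h$ lets us extend the integral to the whole line $\re s=\frac12+\sigma$ with error $O(TQ^{-1})$. The new integrand is entire. Moving the line to $\re s=\frac12$ gives $I_\chi(a',a)$, as required.

\subsection{The sum \texorpdfstring{$S_2(\chi)$}{S2}}
Let $\mathfrak a\in\{0,1\}$ be the parity of $\chi$, and put
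\begin{gather*}
\xi(s)=\Big(\frac{q^*}\pi\Big)^{s/2}\Gamma\Big(\frac{s+\mathfrak a}2\Big)L(s,\chi^*),\\
G(s)=h_*(s)M(s,\chi)M(1-s,\overline\chi).
\end{gather*}
Then $G(1-\overline s)=\overline{G(s)}$ and $(\xi'/\xi)(1-\overline s)=-\overline{(\xi'/\xi)(s)}$. The residue theorem in the strip $|\re s-\frac12|\le\sigma$ gives
\[
S_2(\chi)=2\re\frac1{2\pi i}\int_{(\frac12+\sigma)}\frac{\xi'}{\xi}(s)G(s)\,ds .
\]
We have $(\xi'/\xi)(s)=(L'/L)(s,\chi)+g(s)$, where
\[
g(s)=\frac12\log\frac{q^*}\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}2\Big)-\sum_{p\mid q}\frac{\chi^*(p)\log p}{p^s-\chi^*(p)} .
\]

In the part containing $L'/L$ we apply \eqref{eq:btrunc}, at the cost of the error \eqref{eq:truncerror}, and move to the critical line. The result is $-2\re I_\chi(b,a)$.

The function $g$ is holomorphic for $\re s>0$, so the other part may also be moved to the critical line. There $G\ge0$. Since $\sum_{p\mid q}p^{-1/2}\log p\ll\sqrt{\log Q}$, we have
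\[
2\re g(\tfrac12+it)\le\log(Q(2+|t|))+O(\sqrt{\log Q}).
\]
The range $|t|\le T$ thus contributes at most $(\log(QT)+O(\sqrt{\log Q}))I_\chi(a,a)$. The range $|t|>T$ contributes at most $O(TQ^{-1})$, by the decay of $h$ and the regularity of $a$. This proves Proposition~\ref{prop:zeros}.

\section{The diagonal terms \texorpdfstring{$\mathcal D$}{D} and the term \texorpdfstring{$\mathcal L$}{L}}\label{sec:DL}

Both estimates in this section use
\begin{equation}\label{eq:tail}
\sum_{ce>C}\ \sum_{k\le Q/ce}k\ll Q^2\sum_{ce>C}\frac1{(ce)^2}\ll Q^{2-\eta+\varepsilon}.
\end{equation}

In $\mathcal D$ the inner sum is $\widehat h(0)\sum_{(n,cek)=1}u_nv_n/n$, which is $\ll TQ^\varepsilon$. By \eqref{eq:tail}, removing the condition $ce\le C$ costs $O(TQ^{2-\eta+\varepsilon})$. The sum of $\mu(c)\mu(e)k$ over the triples with $cek=q$ then equals $\nu(q)$. Hence
\begin{equation}\label{eq:D}
\mathcal D=\frac{\widehat h(0)}{2\pi}\sum_qW\Big(\frac qQ\Big)\nu(q)\sum_{(n,q)=1}\frac{u_nv_n}n+O(TQ^{2-\eta+\varepsilon}).
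\end{equation}

In $\mathcal L$ we write $\widehat h(\log(m/n))=\int h(t)m^{-it}n^{it}\,dt$ and apply Lemma~\ref{lem:congruence} with $j=1$, $r=ek$, and $w=cek$. The inner sum in \eqref{eq:expand} is $\ll RTQ^\varepsilon$. By \eqref{eq:tail},
\begin{equation}\label{eq:L}
\mathcal L\ll RTQ^{2-\eta+\varepsilon}.
\end{equation}

\section{The term \texorpdfstring{$\mathcal U$}{U}}\label{sec:U}

\subsection{Passing to the complementary divisor}
When $k\mid m-n$, the condition $(mn,k)=1$ is equivalent to $(m,k)=1$. We detect it by $\sum_{j\mid(m,k)}\mu(j)$. Every such $j$ divides $n$ as well, so we may replace $m,n,k$ by $jm,jn,jk$. The congruence becomes $ek\mid m-n$.

Since $m\ne n$, there is a positive integer $\ell$ with
\[
|m-n|=ek\ell .
\]
We sum over $\ell$ instead of $k$. With $W_1(x)=xW(x)$, this gives
\begin{equation}\label{eq:switched}
\mathcal U=\frac Q{2\pi}\sum_{ce\le C}\frac{\mu(c)\mu(e)}{ce}\sum_{\substack{j\le X\\(j,ce)=1}}\frac{\mu(j)}j\sum_{\ell\ge1}\mathcal B(c,e,j,\ell),
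\end{equation}
where
\[
\mathcal B(c,e,j,\ell)=\sum_{\substack{m\equiv n\bmod e\ell\\(mn,ce)=1}}\frac{u_{jm}v_{jn}}{\sqrt{mn}}\,\widehat h\Big(\log\frac mn\Big)W_1\Big(\frac{cj|m-n|}{\ell Q}\Big).
\]
The condition $m\neq n$ is now enforced by the support of $W_1$.

Put $X_1=X(\log Q)^2/T$, and suppose that $\ell>cX_1/(\eta Q)$. Every nonzero term of $\mathcal B$ then has $j|m-n|>X_1$. As $jm,jn\le X$, this implies $|\log(m/n)|\ge(\log Q)^2/T$. By \eqref{eq:hhat}, such a term is smaller than any fixed negative power of $Q$. There are only $Q^{O(1)}$ nonzero terms altogether. We may therefore restrict \eqref{eq:switched} to
\begin{equation}\label{eq:lrange}
\ell\le\frac{cX_1}{\eta Q}
\end{equation}
with error $O(1)$. In this range the new modulus satisfies $e\ell\ll Q^{1-\eta}(\log Q)^2$, so it is at most $Q$.

\subsection{Separating the variables}
We claim that, in the range \eqref{eq:lrange},
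\begin{equation}\label{eq:Bbound}
\mathcal B(c,e,j,\ell)\ll RTQ^\varepsilon .
\end{equation}
Insert smooth dyadic partitions of unity $\omega(m/M_1)$ and $\omega(n/M_2)$, where $\omega$ is supported in $[\frac12,2]$. There are $O(\log^2Q)$ relevant pairs $M_1,M_2$. Fix one, and put $z=cj/(\ell Q)$ and $Z=1+z\max(M_1,M_2)$. Then $Z\le Q^{O(1)}$. In the variables $\alpha=\log(m/n)$ and $\beta=\log n$, the smooth weight is
\[
K(\alpha,\beta)=W_1\big(z\exp(\beta)\,|\exp(\alpha)-1|\big)\,\omega\Big(\frac{\exp(\alpha+\beta)}{M_1}\Big)\,\omega\Big(\frac{\exp(\beta)}{M_2}\Big).
\]
It satisfies $\partial_\alpha^{r_1}\partial_\beta^{r_2}K\ll Z^{r_1}$ for $r_1,r_2\le2$. On its support $|m-n|\le1/z$, so the support has area $\ll1/Z$. Integration by parts gives
\[
\widehat K(y_1,y_2)\ll Z^{-1}(1+|y_1|/Z)^{-2}(1+|y_2|)^{-2},
\]
and hence
\[
\iint|\widehat K(y_1,y_2)|\,(1+|y_1|+|y_2|)^\varepsilon\,dy_1\,dy_2\ll Q^\varepsilon .
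\]

We now express $K$ by Fourier inversion and $\widehat h$ by its defining integral. The sum over $m$ and $n$ becomes that of Lemma~\ref{lem:congruence}, with $r=e\ell$, $w=ce$, $t_1=t-y_1$, and $t_2=-t+y_1-y_2$. Applying the lemma and integrating proves \eqref{eq:Bbound}.

\subsection{Conclusion}
From \eqref{eq:switched}, \eqref{eq:lrange}, and \eqref{eq:Bbound} we obtain
\[
\mathcal U\ll RTQ^{1+\varepsilon}\sum_{ce\le C}\frac1{ce}\cdot\frac{cX_1}{Q}\ll RTCX_1Q^\varepsilon\ll RTQ^{2-\eta+\varepsilon}.
\]
Together with \eqref{eq:D} and \eqref{eq:L}, this proves Proposition~\ref{prop:ALS}.

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

We first evaluate the diagonal sums. For $q\le Q$,
\[
\sum_{\substack{n\le y\\(n,q)=1}}f(n)^2=c_qy+O(Q^\varepsilon y^{1/2}).
\]
Fix a small $\varepsilon_1>0$. We bound the terms $n\le Q^{\varepsilon_1}$ trivially and apply partial summation to the rest. Since $\varepsilon_1$ is arbitrary, we get, uniformly in $q$,
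\begin{align}
\sum_{\substack{n\le N\\(n,q)=1}}\frac{f(n)^2}{n}&=c_q\log N+o(\log Q),\label{eq:diag1}\\
\sum_{\substack{n\le N\\(n,q)=1}}\frac{f(n)^2\log n}{n}&=\frac{c_q}2\log^2N+o(\log^2Q).\notag
\end{align}
For $n\le N$ we have $b_n=(\Lambda*f)(n)$. If $f=\mu$, then $a_nb_n=-\mu(n)^2\log n$. If $f=\lambda$, then
\[
a_nb_n=\sum_{\substack{p^r\mid n\\ r\ge1}}(-1)^r\log p=-\log n+O\bigg(\sum_{\substack{p^r\mid n\\ r\ge2}}\log p\bigg),
\]
and the error term contributes $O(\log N)$ to $\sum a_nb_n/n$. In both cases,
\begin{equation}\label{eq:diag2}
\sum_{(n,q)=1}\frac{a_nb_n}{n}=-\frac{c_q}2\log^2N+o(\log^2Q).
\end{equation}

Put
\[
\mathcal C=\frac{\widehat h(0)}{2\pi}\sum_qW\Big(\frac qQ\Big)\nu(q)c_q\asymp TQ^2 .
\]
We apply Proposition~\ref{prop:ALS} with $v=a$ and $u=a,a',b$. By Lemma~\ref{lem:regular} we may take $R=Q^{\eta/2}$, so the error is $O(TQ^{2-\eta/2+\varepsilon})$.

The number of characters that are not good is at most $\sum_{r<\sqrt Q}r\cdot Q/r\le Q^{3/2}$. For each of them, regularity gives $I_\chi(u,a)\ll TQ^{\eta/2+\varepsilon}$. They may therefore be removed from the average. By \eqref{eq:diag1} and \eqref{eq:diag2},
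\[
\langle I_\chi(a',a)\rangle'\sim\langle I_\chi(a,a)\rangle'\sim\mathcal C\log N,
\qquad
\langle I_\chi(b,a)\rangle'\sim-\tfrac12\,\mathcal C\log^2N .
\]
Proposition~\ref{prop:zeros} now yields
\[
\langle S_1\rangle'\sim\mathcal C\log N,
\qquad
\langle S_2\rangle'\le(1+o(1))\,\mathcal C\log N\,\log(NQT).
\]
Inserting these in \eqref{eq:CS}, we obtain
\[
\langle J(T,\cdot)\rangle\ge(1-o(1))\,\mathcal C\,\frac{\log(Q^{2-3\eta}T)}{\log(Q^{3-3\eta}T^2)} .
\]

The left side does not decrease if $W$ is replaced by $W_0\mathbf 1_{(0,1]}$. It then becomes the left side of \eqref{eq:mainprim} in the first case, and $Q$ times the left side of \eqref{eq:mainall} in the second. On the right side, we make the same replacement in $\mathcal C$ and replace $\widehat h(0)$ by $T$. This changes $\mathcal C$ by a factor $1+O(\eta)$ with an absolute implied constant, because $W_0(q/Q)\nu(q)c_q$ is at most $Q$ and has sum $\gg Q^2$ over $q\le Q$. The ratio of logarithms is $\kappa+O(\eta)$, again with an absolute constant. Since $\eta$ may be taken arbitrarily small, Theorem~\ref{thm:main} follows.

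\section{Proof of Theorem~\ref{thm:variance}}\label{sec:variance}

We no longer assume $\mathrm{RH}(Q)$. For $y\ge0$, put $G_\chi(y)=e^{-y/2}\sum_{n\le e^y}f(n)\chi(n)$. By orthogonality,
\[
\mathcal V(Q)=\limsup_{Y\to\infty}\frac1Y\int_0^Y\sum_{q\le Q}\frac1{\phi(q)}\sum_{\chi\bmod q}|G_\chi(y)|^2\,dy .
\]
There is nothing to prove for those $Q$ with $\mathcal V(Q)=\infty$, so suppose that $\mathcal V(Q)$ is finite. Then $\int_0^Y|G_\chi|^2\ll_Q1+Y$ for every $\chi$ of modulus at most $Q$. Hence the integral in
\begin{equation}\label{eq:laplace}
\int_0^\infty G_\chi(y)e^{-zy}\,dy=\frac{F(\frac12+z,\chi)}{\frac12+z}
\end{equation}
converges absolutely for $\re z>0$ and is $\ll_Q1+1/\re z$. The function $H(s,\chi)$ has no zero with $\re s\ge\frac12$. It follows that $\mathrm{RH}(Q)$ holds and that every zero $\frac12+i\gamma$ with $\gamma\ne0$ is simple.

Consider the probability measures $\epsilon e^{-\epsilon y}\,dy$ on $[0,\infty)$ as $\epsilon\to0^+$. The functions $e^{i\gamma y}$ become orthonormal in the limit. By \eqref{eq:laplace}, the inner product of $G_\chi$ with $e^{i\gamma y}$ tends to $H(\rho,\chi)/(\rho L'(\rho,\chi))$. Bessel's inequality, applied to finitely many zeros at a time, gives
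\[
\liminf_{\epsilon\to0^+}\ \epsilon\int_0^\infty|G_\chi(y)|^2e^{-\epsilon y}\,dy\ \ge\ \sum_{\gamma\ne0}\bigg|\frac{H(\rho,\chi)}{\rho L'(\rho,\chi)}\bigg|^2 .
\]

We sum this over $\chi$ and $q$ with weight $1/\phi(q)$. The upper Abel mean of a nonnegative function is at most its upper Ces\`aro mean, so the resulting left side is at most $\mathcal V(Q)$. On the right, the zeros of $L(s,\chi)$ with $\gamma<0$ contribute the same as the zeros of $L(s,\overline\chi)$ with $\gamma>0$. Partial summation then shows that
\[
\mathcal V(Q)\ge2\int_0^\infty\bigg(\sum_{q\le Q}\frac1{\phi(q)}\sum_{\chi\bmod q}J(T,\chi)\bigg)\frac{2T\,dT}{(\frac14+T^2)^2}.
\]
Fix $A$ and apply \eqref{eq:mainall} for $1/A\le T\le A$, where $\kappa=\frac23+o(1)$. We obtain
\[
\mathcal V(Q)\ge\Big(\frac23-o(1)\Big)\bigg(\frac1\pi\int_{1/A}^A\frac{2T^2\,dT}{(\frac14+T^2)^2}\bigg)\sum_{q\le Q}c_q .
\]
The integral tends to $\pi$ as $A\to\infty$, and the theorem follows.

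\end{document}
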